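# Every finite graph is a systolic graph: a one-cylinder proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Sanki proved that every finite graph has an essential-systolic embedding on a translation surface. We give a half-page proof, using one row of rectangles and one gluing rule. It allows loops, multiple edges and any number of vertices. A variant recovers their genus bounds, improves them by a factor tending to two, and gives the exact minimum genus for infinitely many complete graphs.

## 1. Introduction

A *translation surface* is a closed connected surface obtained from finitely many Euclidean polygons by gluing sides in pairs by translations. A point is *singular* if its total angle exceeds $2\pi$. A *saddle connection* is a straight segment between two singular points, possibly equal, with no singular point in its interior. The *systolic graph* $\Gamma_S$ has the singular points of $S$ as vertices and the shortest saddle connections as edges. (If there are no singular points, marked points are used instead.)

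A graph $G$ has an *essential-systolic embedding* on $S$ if $\Gamma_S\cong G$ and no component of $S\setminus\Gamma_S$ is a disk. These are the definitions of [1, 2]. Our graphs may be disconnected and may have loops, multiple edges and isolated vertices.

**Theorem 1.** *Every finite graph with at least one edge has an essential-systolic embedding on a translation surface.*

This is the main result of Dey and Sanki [2], and Theorem 1.1 of Dey's thesis [1]. The hypothesis that there is an edge is implicit there. It is necessary, because a shortest saddle connection always exists.

### The previous proof

The only earlier proof I know is the one in [1, 2]. It has three stages.

1. For odd $n\ge5$, realize $K_n$. This uses $n$ regular $(n-1)$-gons and $n(n-1)$ rectangles, glued according to Walecki's decomposition of $K_n$ into Hamiltonian cycles. The genus is
$$g_n=1+\tfrac12 n(n-3).$$
2. Delete edges one at a time by lengthening rectangles.
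3. Regard the given graph as a subgraph of some $K_n$.

Let $g_{\min}(G)$ be the least genus of an essential-systolic embedding of $G$. For a simple graph on $n$ vertices, [1, Theorem 1.5] bounds it by $g_n$ for odd $n\ge5$, by $g_{n+1}$ for even $n\ge6$, and by $6$ for $n<5$.

### What is new

**A simpler proof (Section 2).** We write the surface down directly from the list of vertices and edges. No complete graph, Hamiltonian decomposition, parity condition or edge deletion is needed. All singular points lie on the boundary of one flat cylinder, so the shortest saddle connections can be read off at once.

**All graphs, with the exact vertex set.** The earlier construction keeps all $n$ vertices of $K_n$ as singular points. As written, it gives $\Gamma_S\cong G$ for simple graphs of odd order at least five, and it adds isolated vertices to other simple graphs. It does not treat loops or multiple edges. Our proof covers all these cases at once.

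**Smaller genus (Section 3).** We recover and improve the genus statements of [1, 2] for essential embeddings. For a graph with $n$ vertices and $m\geq 1$ edges, we show that $g_{\min}(G)=m/2+O(n)$. Section 3 is not needed for Theorem 1.

Representing an edge by the short side of a thin rectangle is an idea of [2]. The cyclic gluing below is a form of the classical slit construction. See [5] for background on cut-and-paste constructions and cylinder decompositions.

## 2. Proof of Theorem 1

**The surface.** We use rectangular tiles of height $2$, of three kinds: squares $Q_v$ labelled by a vertex $v$, unlabelled squares $B$, and unlabelled *thin* tiles $T$ of width $1$. Place the following blocks in one row, in any order:
$$Q_u\,T\,Q_v\,B\quad\text{for each edge }uv,\qquad\qquad Q_v\,Q_v\,B\quad\text{for each vertex }v.$$
Join the two ends of the row to form a cylinder. Close it up to a translation surface $S$ by this rule:

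> Glue the top of each unlabelled tile to its own bottom, and the top of each $Q_v$ to the bottom of the next $Q_v$ around the cylinder.

**Step 1: the singular points are the vertices of $G$.** Fix $v$. The left sides of the squares $Q_v$ are joined end to end into a closed path in $S$. All but one of these sides border an unlabelled tile, and so are loops. The exception is the middle side of $Q_vQ_v$. A closed path in which all edges but one are loops has only one vertex.

The same holds for the right sides, and the two paths share the middle side of $Q_vQ_v$. Hence all corners of all squares $Q_v$ become a single point $p_v$. There are at least two such squares, so the angle at $p_v$ is at least $4\pi$.

Every vertical side borders a square $Q_v$ for exactly one $v$. Give its endpoints the label $v$. The gluing rule preserves these labels. So the points $p_v$ are distinct, and there are no other singular points.

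**Step 2: the shortest saddle connections are the edges of $G$.** A non-horizontal saddle connection must cross the cylinder, so its length is at least $2$. The horizontal saddle connections are the bottoms of the tiles, of length $2$ for squares and $1$ for thin tiles. The shortest ones are therefore the bottoms of the thin tiles. There is one for each edge $uv$, and it joins $p_u$ to $p_v$. Thus $\Gamma_S\cong G$.

**Step 3: the embedding is essential.** The open cylinder is connected and dense in $S\setminus\Gamma_S$, so $S\setminus\Gamma_S$ is connected. It contains the middle circle of the cylinder. This circle does not separate $S$, because the top of the cylinder is glued to the bottom. A simple closed curve lying in a disk would separate $S$, so $S\setminus\Gamma_S$ is not a disk. ∎

**Example.** Here is the surface for a single edge $uv$. The two ends of the row are glued, as are horizontal sides with equal numbers. Side 2 is the only shortest saddle connection.

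```
   5   2    8     4     6     1     7     9     3    10
+-----+--+-----+-----+-----+-----+-----+-----+-----+-----+
|  u  |  |  v  |     |  u  |  u  |     |  v  |  v  |     |
+-----+--+-----+-----+-----+-----+-----+-----+-----+-----+
   1   2    3     4     5     6     7     8     9    10
```

## 3. The genus

A more economical gluing of one cylinder gives the following. A loop counts twice in the degree.

**Theorem 2.** *Let $G$ be a graph with at least one edge, and let $H\supseteq G$ be a finite connected graph with the same vertices. Choose integers $a_v\ge1$ with $\deg_H v\le 4a_v+2$. Then $G$ has an essential-systolic embedding on a surface of genus $1+\sum_v a_v$, with angle $2\pi(2a_v+1)$ at each vertex $v$.*

Take a horizontal flat cylinder of height $2$. Cut each boundary circle into segments of lengths $1$ and $2$, and glue the top segments bijectively to the bottom segments by translations. The image of the boundary is a graph, the *spine*, whose vertices are the images of the cut points. Each cut point contributes angle $\pi$ to its vertex.

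Steps 2 and 3 apply to any such surface. If every vertex of the spine is singular and some edge has length $1$, then $\Gamma_S$ consists of all vertices of the spine and its edges of length $1$, and it is essentially embedded.

**Lemma 3.** *Any three distinct vertices of the spine can be merged into one by reordering the top segments. Their angles add, and the spine is otherwise unchanged.*

*Proof.* Each edge of the spine has a left end and a right end. A cut point links the right end of the segment before it to the left end of the segment after it. Each end has two links, one from the top circle and one from the bottom circle. The links therefore form disjoint cycles, alternating between top and bottom. These cycles are the vertices of the spine.

Choose a top cut point at each of the three given vertices. Name the vertices $p,q,r$ so that these points divide the top circle into consecutive arcs $X$ from $p$ to $q$, $Y$ from $q$ to $r$, and $Z$ from $r$ to $p$. Replace the cyclic order $XYZ$ by $XZY$, keeping each top segment paired with the same bottom segment.

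This removes one link from each of the three cycles, which leaves each of them connected. The new links $X|Z$, $Z|Y$ and $Y|X$ join $q$ to $r$, $p$ to $q$, and $r$ to $p$. So the three cycles become one, with the same total number of links, and no other cycle changes. ∎

*Proof of Theorem 2.* Pair off the odd-degree vertices of $H$ with new edges. Then add loops until $\deg_H v=4a_v+2$ for every $v$. The enlarged graph $H$ has an Euler circuit, which visits each $v$ exactly $2a_v+1$ times.

Give the edges of $G$ length $1$ and the other edges of $H$ length $2$. Lay them out in the order of the circuit along both boundary circles of a cylinder of height $2$. Glue each top segment to the one below it. This gives a flat torus whose spine is a cycle containing $2a_v+1$ copies of each $v$, each of angle $2\pi$.

For each $v$, apply Lemma 3 exactly $a_v$ times to merge its copies into one. The spine is now $H$, and the angle at $v$ is $2\pi(2a_v+1)>2\pi$. Hence $\Gamma_S\cong G$ and the embedding is essential. Since $S\setminus H$ is an open annulus,
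$$2-2g=\chi(H)=\sum_v\bigl(1-(2a_v+1)\bigr)=-2\sum_v a_v.\qquad∎$$

The combinatorial fact behind this proof is known. Ellingham and Ellis-Monaghan [4] showed that an Eulerian digraph with all degrees congruent to $2$ modulo $4$ has an orientable embedding with two faces, each bounded by a directed Euler circuit. Bonnington, Conder, Morton and McKenna [3] had treated tournaments. Lemma 3 supplies the short argument we need. The contribution here is its application to systolic graphs.

**Corollary 4.** *Let $G$ have $n$ vertices and $m\ge1$ edges.*

*(a) We have*
$$1+\frac{m-n}{2}\ \le\ g_{\min}(G)\ \le\ 1+\frac m2+n.$$

*(b) If $G$ is simple, it has an essential-systolic embedding in every genus $g\ge h_n$, where*
$$h_n=1+n\max\{1,\lfloor n/4\rfloor\}.$$

*(c) If $n\ge7$ and $n\equiv3\pmod 4$, then $g_{\min}(K_n)=1+\frac14n(n-3)$.*

*Proof.* (a) For the upper bound, form $H$ by adding to $G$ a path through all its vertices. Apply Theorem 2 with $a_v=1+\lfloor(\deg_G v)/4\rfloor$.

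For the lower bound, let $G$ be essentially embedded in a surface $S$ of genus $g$, and let $N$ be a regular neighbourhood of $G$. Each component of the closure of $S\setminus N$ has nonempty boundary and is not a disk, so its Euler characteristic is at most $0$. Therefore $2-2g\le\chi(N)=n-m$.

(b) Take $H=K_n$. Since $n-1\le4\lfloor n/4\rfloor+2$, Theorem 2 applies with any integers $a_v\ge\max\{1,\lfloor n/4\rfloor\}$.

(c) Here $\lfloor n/4\rfloor=(n-3)/4$ and $m-n=n(n-3)/2$. So $h_n$ equals the lower bound in (a). ∎

The sequence $h_n$ is increasing, and $h_n\le g_n$ for every $n\ge5$. By (b), for $n\ge5$ every subgraph of $K_n$ with an edge, spanning or not, has an essential-systolic embedding in genus exactly $g_n$. This recovers Theorem 1.2, Proposition 1.3 and Theorem 1.5 of [1]. Finally, $h_n/g_n\to1/2$, and (c) shows that the bound $h_n$ is attained for infinitely many $n$.
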